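# A Banach space all of whose duals have the Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed subspace $X$ of $L_1[0,1]$ such that $X$, $X^*$, $X^{**}$ and all higher duals have the Daugavet property. This solves the problem of whether a bidual can have the Daugavet property. The space $X$ is also midpoint locally uniformly rotund and Gâteaux smooth, and it has the Schur property. Moreover, every Banach space is 1-complemented in a space all of whose duals have the Daugavet property.

## 1. Introduction

A real or complex Banach space $X$ has the *Daugavet property* if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$; see [KSSW, KMRW]. The property passes from $X^*$ to $X$, but not conversely.

There are spaces for which both $X$ and $X^*$ have it. Examples are $L_1[0,1]$, preduals of non-atomic von Neumann algebras [O, BM], and Lipschitz-free spaces over length spaces [GPR]. No example was known to go one step further.

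> **Problem 1.** Is there a Banach space whose bidual has the Daugavet property?

This problem goes back at least to Werner's 2001 survey [W] and is recorded as open in [DKP, Section 3.5].

Another old problem, due to Kadets [K], asked for a strictly convex space with the Daugavet property. Dantas, Kaasik and Perreau [DKP] recently solved it. They gave a Gâteaux smooth, weakly midpoint locally uniformly rotund renorming of $L_1[0,1]$ whose dual has the Daugavet property. They showed that its bidual fails the Daugavet property and that their norm is not midpoint locally uniformly rotund (MLUR). Recall that a norm is MLUR if $\|x\|=1$ and $\|x\pm h_n\|\to1$ imply $\|h_n\|\to0$. They left the following open.

> **Problem 2.** Is there an MLUR Banach space with the Daugavet property?

We solve both problems with one space.

**Theorem A.** *Over either scalar field there is an infinite-dimensional closed subspace $X$ of $L_1[0,1]$ with the following properties.*

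1. *The space $X$ and its duals of all finite orders have the Daugavet property. The same holds for every ultrapower of $X$.*
2. *$X$ is MLUR and Gâteaux smooth.*
3. *$X$ has the Schur property.*

**Theorem B.** *Every nonzero Banach space $E$ is isometric to a 1-complemented subspace of a Banach space $X_E$ satisfying (1). If $E$ is separable, strictly convex or Gâteaux smooth, then $X_E$ has the same property.*

There is little room to improve (2). A space with the Daugavet property is never weakly locally uniformly rotund or Fréchet smooth, and its dual is neither strictly convex nor smooth; see [KMMP] and [DKP, Section 3.5].

A Schur space with the Daugavet property was first constructed by Kadets and Werner [KW]. They used their construction to show that the Daugavet property need not pass to ultrapowers.

**Method.** Section 2 introduces a condition, involving finitely many $L$-projections, that implies an approximate Daugavet equation and passes to biduals. Section 3 contains the main step. It verifies the condition, by a stopping-time argument, in an $N$-adic version of the Sobolev space $W^{s,1}$ with $s$ small. The Euclidean spaces are known to approach $L_1$ as $s\to0$ [MS]. An infinite tensor product of our spaces already solves Problem 1.

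Section 4 modifies the factors so that their unit balls are close in measure to the constants. The use of highly peaked independent random variables for this purpose comes from Bourgain and Rosenthal [BR] and from [KW]. Section 5 forms the tensor product and applies a version of the ergodic renorming of [DKP].

**Notation.** For a subspace $F\subset L_1(\mu)$ and a Banach space $E$, we write $F(E)$ for the closure of $F\otimes E$ in the Bochner space $L_1(\mu;E)$. On a probability space we put $\|g\|_0=\int\min(1,|g|)$. This functional is subadditive and metrizes convergence in measure. Finally, $\mathbb T=\mathbb R/\mathbb Z$.

## 2. A condition that passes to biduals

An *$L$-projection* on a Banach space $Z$ is a projection $P$ with $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in Z$.

**Definition 2.1.** Let $\varepsilon>0$. A Banach space $X$ is *$\varepsilon$-divisible* if there are a Banach space $Z$ containing $X$ isometrically, $L$-projections $P_1,\dots,P_N$ on $Z$, and $\lambda>0$ such that the following hold.

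**(D1)** $\lambda\sum_j\|P_jy\|\le\varepsilon\|y\|$ for all $y\in X$.

**(D2)** Every $x$ in some dense linear subspace of $X$ can be written as $x=x_1+\dots+x_N$ with $x_j\in X$ and
$$\sum_j\|x_j\|\le(1+\varepsilon)\|x\|,\qquad \max_j\|x_j\|\le\lambda\|x\|,\qquad \sum_j\|x_j-P_jx_j\|\le\varepsilon\|x\|.$$

We call $X$ *divisible* if, for every $\varepsilon>0$, it is $(1+\varepsilon)$-isomorphic to an $\varepsilon$-divisible space.

The decomposition may depend nonlinearly on $x$. What matters is that the finite family $(P_j)$ does not depend on $x$.

**Lemma 2.2.** *Let $X$ be $\varepsilon$-divisible.*

*(a) The bidual and every ultrapower of $X$ are $\varepsilon$-divisible.*

*(b) Every rank-one operator $T$ on $X$ satisfies $\|I+T\|\ge\frac{1-2\varepsilon}{1+\varepsilon}(1+\|T\|)$.*

*Proof.* (a) We use $X^{**}\subset Z^{**}$, the $L$-projections $P_j^{**}$, and the same $\lambda$. Let $x\in X^{**}$. By Goldstine's theorem, $x$ is the weak\* limit of a net $(x^\alpha)$ in the dense subspace from (D2), with $\|x^\alpha\|\le\|x\|$. Decompose each $x^\alpha$ as in (D2), and pass to a subnet along which each of the $N$ bounded nets $(x_j^\alpha)$ converges weak\* to some $x_j\in X^{**}$. Then $x=\sum_jx_j$. All the inequalities in (D1) and (D2) pass to the limit, because the $P_j^{**}$ are weak\* continuous and the norm is weak\* lower semicontinuous.

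For an ultrapower, use the ultrapowers of $Z$ and $P_j$ and decompose coordinatewise. Bounded families with entries in the dense subspace represent a dense subspace of the ultrapower.

(b) For an $L$-projection $P$, the triangle inequality in its range and in its kernel gives
$$\|a+b\|\ge\|a\|+\|b\|-2\|a-Pa\|-2\|Pb\|.$$
Write $Tx=\phi(x)y$ with $\|\phi\|=1$ and $\|y\|=\|T\|$. Let $x$ be a unit vector decomposed as in (D2). Since $|\phi(x_j)|\le\lambda$,
$$\begin{aligned}
(1+\varepsilon)\|I+T\|&\ge\sum_j\|x_j+\phi(x_j)y\|\\
&\ge\sum_j\Big(\|x_j\|+|\phi(x_j)|\,\|y\|-2\|x_j-P_jx_j\|-2\lambda\|P_jy\|\Big)\\
&\ge 1+|\phi(x)|\,\|y\|-2\varepsilon-2\varepsilon\|y\|.
\end{aligned}$$
Take the supremum over $x$. ∎

**Corollary 2.3.** *Every divisible space satisfies assertion (1) of Theorem A.*

*Proof.* Conjugating $T$ by the $(1+\varepsilon)$-isomorphisms and letting $\varepsilon\to0$ in (b) shows that divisible spaces have the Daugavet property. By (a), divisibility passes to ultrapowers and to duals of even order. A dual of odd order inherits the Daugavet property from its own dual. ∎

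## 3. Splitting functions in an $N$-adic Sobolev space

Fix $0<\delta\le1/6$ and put
$$L=\lceil\delta^{-2}\rceil,\qquad C=2\delta^{-1}(L+1)(1+\delta)^{L+1},\qquad w_n=\tfrac\delta2(1+\delta)^n\quad(n\ge0).$$
Let $N\ge2$ be an integer. The constants above do not depend on $N$.

Give $\Sigma=\{1,\dots,N\}^{\mathbb N}$ the uniform product probability. Let $\mathcal F_n$ be generated by the first $n$ digits $x_1,\dots,x_n$ of $x\in\Sigma$, and let $\mathbb E_n$ be the corresponding conditional expectation. In particular, $\mathbb E_0$ is the mean. A *cylinder function* is a function of finitely many digits.

Let $\mu_n$ be the law of a pair $(x,y)$ of uniformly distributed points of $\Sigma$ that share their first $n$ digits and are otherwise independent. For a cylinder function $f$ with values in a Banach space $E$, define
$$o_n(f)=\int\|f(x)-f(y)\|\,d\mu_n,\qquad [f]=\sum_{n\ge0}w_no_n(f),\qquad \|f\|_W=\|f\|_1+[f].$$
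The seminorm $o_n$ vanishes on $\mathcal F_n$-measurable functions. Jensen's inequality and the triangle inequality give
$$\|f-\mathbb E_nf\|_1\le o_n(f)\le2\|f\|_1,\qquad o_n(\mathbb E_mf)\le o_n(f).\tag{3.1}$$
Since $1+2\sum_{n<m}w_n=(1+\delta)^m$, it follows that
$$\|f\|_1+\sum_{n<m}w_no_n(f)\le(1+\delta)^m\|f\|_1.\tag{3.2}$$

The norm $\|\cdot\|_W$ is induced by an $L_1$-norm. Let $S$ be the disjoint union of $\Sigma$ and the measure spaces $(\Sigma\times\Sigma,w_n\mu_n)$, $n\ge0$. We call the $n$-th of these *level $n$*. Define $Df$ on $S$ to be $f$ on $\Sigma$ and $f(x)-f(y)$ on each level. Then $\|Df\|_1=\|f\|_W$.

For $1\le j\le N$, let $A_j\subset S$ consist of

- the points $x\in\Sigma$ with $j\in\{x_1,\dots,x_{L+1}\}$;
- the points $(x,y)$ of level $n$, for any $n$, such that $j\in\{x_l,y_l\}$ for some $l\ge1$ with $|l-n|\le L+1$.

Counting digits gives
$$\sum_j1_{A_j}\le4L+6.\tag{3.3}$$

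**Proposition 3.1.** *Every cylinder function $f:\Sigma\to E$ is a sum of cylinder functions $f_1,\dots,f_N$ such that*

*(i) $\sum_j\|f_j\|_W\le(1+10\delta)\|f\|_W$;*

*(ii) $\|f_j\|_W\le (C/N)\|f\|_W$ for every $j$;*

*(iii) $\sum_j\|1_{S\setminus A_j}Df_j\|_1\le2\delta\|f\|_W$;*

*(iv) there are cylinder sets $B_j\subset A_j\cap\Sigma$ such that, for every bounded operator $R$ from $E$ into a Banach space,*
$$\sum_j\|Rf_j-1_{B_j}\mathbb E_0Rf\|_1\le\tfrac2\delta\,[Rf].$$

*Proof.* Assume $\|f\|_W=1$.

**Step 1: blocks of levels.** The progressions $r,r+L,r+2L,\dots$ with $1\le r\le L$ are disjoint. Hence one of them, say $m_1<m_2<\cdots$, satisfies
$$\sum_{b\ge1}w_{m_b}o_{m_b}(f)\le1/L\le\delta^2.$$
Put $m_0=0$ and
$$g_0=\mathbb E_{m_1}f,\qquad g_b=(\mathbb E_{m_{b+1}}-\mathbb E_{m_b})f\quad(b\ge1).$$
Then $f=\sum_bg_b$, and the sum is finite. Set
$$t_b=(1+\delta)^{m_b}\|g_b\|_1,\qquad v_b=\sum_{n\ge m_b}w_no_n(g_b).$$

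We have $t_0\le\|f\|_1$. For $b\ge1$, (3.1) gives $\|g_b\|_1\le o_{m_b}(f)$, so $t_b\le\frac2\delta w_{m_b}o_{m_b}(f)$. For $m_b\le n<m_{b+1}$ we have $o_n(g_b)=o_n(\mathbb E_{m_{b+1}}f)\le o_n(f)$, while $o_n(g_b)=0$ for $n\ge m_{b+1}$. Thus $\sum_bv_b\le[f]$, and
$$\sum_{b\ge1}t_b\le2\delta,\qquad \sum_{b\ge0}(t_b+v_b)\le1+2\delta.\tag{3.4}$$

**Step 2: colouring each block.** Fix $b$ and write $g=g_b$, $m=m_b$ and $m'=m_{b+1}$, so that $m'-m\le L$. Consider the scalar martingale $u_n=\mathbb E_n\|g(\cdot)\|$ and the stopping time
$$\tau=\min\{n>m:\ u_n\le u_{n-1}/\delta\}.$$
Since $u_{m'+1}=u_{m'}$, we have $m<\tau\le m'+1$. Call the digit $x_{\tau(x)}$ the *colour* of $x$, and let $B_{b,j}\in\mathcal F_{m'+1}$ be the set of points of colour $j$. Define
$$g_{b,j}=1_{B_{b,j}}g_b,\qquad f_j=\sum_bg_{b,j}.$$
Clearly $\sum_jf_j=f$.

**Step 3: proof of (i).** Keep $b$ fixed. For $n\ge m$ put
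$$a_n=\int_{\{\tau>n\}}\|g(x)\|\,dx,\qquad e_n=2\int_{\{\tau(x)>n\}}\min(\|g(x)\|,\|g(y)\|)\,d\mu_n.$$
Both vanish for $n>m'$.

Suppose that $x$ and $y$ share their first $n$ digits. Then either both $\tau(x)$ and $\tau(y)$ exceed $n$, or $\tau(x)=\tau(y)\le n$ and the colours agree. The sum $\sum_j\|g_{b,j}(x)-g_{b,j}(y)\|$ equals $\|g(x)-g(y)\|$ if the colours agree, and $\|g(x)\|+\|g(y)\|$ otherwise. In all cases,
$$\|g(x)\|+\|g(y)\|\le\|g(x)-g(y)\|+2\min(\|g(x)\|,\|g(y)\|).$$
Consequently
$$\sum_jo_n(g_{b,j})\le o_n(g)+e_n,\qquad 2a_n\le o_n(g)+e_n.\tag{3.5}$$

Next we claim that
$$e_n\le4(a_n-a_{n+1})+2\delta a_n.\tag{3.6}$$
The integral of the minimum over $\{\tau(x)=n+1\}$ is at most $a_n-a_{n+1}$. The same holds over $\{\tau(y)=n+1\}$. On the remaining part of $\{\tau(x)>n\}$ we have $u_{n+1}(y)>u_n(y)/\delta$. Given the first $n$ digits, this event is independent of $x$, and by Markov's inequality it has probability at most $\delta$. Bounding the minimum by $\|g(x)\|$, we see that this part contributes at most $\delta a_n$. This proves (3.6).

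Let $a=\sum_{n\ge m}w_na_n$ and $e=\sum_{n\ge m}w_ne_n$. Summation by parts gives
$$\sum_{n\ge m}w_n(a_n-a_{n+1})=w_ma_m+\sum_{n>m}(w_n-w_{n-1})a_n\le\tfrac\delta2t_b+\delta a.$$
By (3.6) and the second inequality in (3.5),
$$e\le2\delta t_b+6\delta a\le2\delta t_b+3\delta(v_b+e).$$
As $3\delta\le1/2$, we obtain $e\le6\delta(t_b+v_b)$.

Now use (3.2) for the $L_1$-norm and the levels below $m$, and (3.5) for the other levels. This yields
$$\sum_j\|g_{b,j}\|_W\le t_b+v_b+e\le(1+6\delta)(t_b+v_b).$$
By (3.4), the sum over $b$ is at most $(1+6\delta)(1+2\delta)\le1+10\delta$.

**Step 4: proof of (ii).** The digit $x_n$ is independent of $\mathcal F_{n-1}$. Therefore
$$\|g_{b,j}\|_1=\sum_{n=m+1}^{m'+1}\int_{\{\tau=n,\ x_n=j\}}u_n\le\frac1\delta\sum_{n=m+1}^{m'+1}\int_{\{x_n=j\}}u_{n-1}\le\frac{L+1}{\delta N}\|g\|_1.$$
Since $g_{b,j}$ is $\mathcal F_{m'+1}$-measurable, (3.2) gives
$$\|g_{b,j}\|_W\le(1+\delta)^{m'+1}\|g_{b,j}\|_1\le\frac C{2N}\,t_b.$$
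Sum over $b$, using $\sum_bt_b\le2$.

**Step 5: proof of (iii).** On levels $n>m'$, the function $Dg_{b,j}$ vanishes almost everywhere. Suppose it is nonzero at a point $(x,y)$ of a level $n\in[m,m']$. Then $x$ or $y$ has colour $j$, and hence has the digit $j$ at a position in $[m+1,m'+1]$. So this point lies in $A_j$.

For $b=0$ we also have $B_{0,j}\subset A_j$, because $\tau\le L+1$. Thus $Dg_{0,j}$ is supported in $A_j$.

For $b\ge1$, it remains to consider $\Sigma$ and the levels below $m$. By (3.2), the mass of $Dg_{b,j}$ there, summed over $j$, is at most $t_b$. Now (iii) follows from (3.4).

**Step 6: proof of (iv).** Take $B_j=B_{0,j}$. Then
$$Rf_j-1_{B_j}\mathbb E_0Rf=\sum_{b\ge0}1_{B_{b,j}}(\mathbb E_{m_{b+1}}-\mathbb E_{m_b})Rf.$$
By (3.1), the sum over $j$ of the $L_1$-norms is at most $\sum_bo_{m_b}(Rf)$. This is at most $\frac2\delta[Rf]$, since $w_n\ge\delta/2$. ∎

**Remark.** Let $W\subset L_1(S)$ be the closure of the image under $D$ of the scalar cylinder functions. By (3.3) and (i)–(iii), $W(E)$ is $10\delta$-divisible for every $E$ once $C(4L+6)/N\le10\delta$. The additional construction in the next section is needed for the MLUR and Schur properties.

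## 4. The factors

**Proposition 4.1.** *For every $0<\varepsilon<1$ there is a closed subspace $F\subset L_1(\mathbb T)$, containing the constants, such that:*

*(a) $F(E)$ is $\varepsilon$-divisible for every Banach space $E$;*

*(b) the function $\eta(h)=\sup_{g\in B_F}\|g(\cdot+h)-g\|_0$ satisfies $\eta\le\varepsilon$ on $\mathbb T$, and $\eta(h)\to0$ as $h\to0$.*

*Proof.* **Step 1: parameters.** Put $\delta=\varepsilon/26$ and take $L$ and $C$ from Section 3. Let
$$K=\lceil2\delta^{-3}\rceil,\qquad d=K(L+1).$$
For positive integers $\Lambda$ and $N$ write
$$\lambda=\frac{2C}{\delta N},\qquad M=K(4L+6)+\frac d\delta\Big(1+\frac N\Lambda\Big).$$
Choose first $\Lambda$ and then $N$ so large that
$$d\sqrt{8/(\delta\Lambda)}\le\delta,\qquad d\sqrt{2^\Lambda/N}\le\delta,\qquad \lambda M\le\delta.\tag{4.1}$$
The last condition can be met because $\lambda M\to2Cd/(\delta^2\Lambda)$ as $N\to\infty$.

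Let $\xi$ be a random variable that equals $2^p$ with probability $2^{-p}/\Lambda$ for $p=1,\dots,\Lambda$, and is $0$ otherwise. Then
$$\mathbb E\xi=1,\qquad \mathbb E\xi^2\le2^\Lambda,\qquad \mathbb P(\xi\ne0)\le1/\Lambda.$$
For $t>0$, splitting the following sum at $2^p=1/t$ gives
$$\mathbb E\min(1,t^2\xi^2)=\frac1\Lambda\sum_{p=1}^\Lambda\min(2^{-p},t^22^p)\le\frac{4t}\Lambda.\tag{4.2}$$
On a finite probability space $\Omega$, take independent copies $\xi_{i,l,j}$ of $\xi$, where $1\le i\le K$, $1\le l\le L+1$ and $1\le j\le N$. They form $d$ *groups*, indexed by $(i,l)$.

**Step 2: the space.** For $x=(x^1,\dots,x^K)\in\Sigma^K$ and a cylinder function $f:\Sigma^K\to E$, define functions on $\Omega$ by
$$\Xi_x=\prod_{i,l}\xi_{i,l,x^i_l},\qquad \pi f=\int_{\Sigma^K}\Xi_x\,f(x)\,dx.$$
Each $\Xi_x$ is a probability density, so $\|\pi f\|_1\le\|f\|_1$.

Let $D_Kf\in L_1(S^K;E)$ be obtained by applying $D$ in each of the $K$ variables. It equals $f$ on $\Sigma^K\subset S^K$. Let $[f]_i$ denote the seminorm $[\,\cdot\,]$ of $f$ viewed as a function of $x^i$ with values in $L_1(\Sigma^{K-1};E)$. This is the integral of $\|D_Kf\|$ over the set where the $i$-th coordinate, and no other, lies outside $\Sigma$. These sets are disjoint, so
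$$\|f\|_1+\sum_{i=1}^K[f]_i\le\|D_Kf\|_1.\tag{4.3}$$

Let $Q$ be the disjoint union of the measure spaces $\Omega$ and $S^K$. Define $Uf\in L_1(Q;E)$ to be $\pi f$ on $\Omega$ and $\delta D_Kf$ on $S^K$. Thus
$$\|Uf\|_1=\|\pi f\|_1+\delta\|D_Kf\|_1.$$
Let $F_0\subset L_1(Q)$ be the closure of the image under $U$ of the scalar cylinder functions. Then the functions $Uf$, with $f$ an $E$-valued cylinder function, form a dense subspace of $F_0(E)$.

**Step 3: $F_0(E)$ is $\varepsilon$-divisible.** Let $P_j$ be the $L$-projection on $L_1(Q;E)$ given by multiplication by the indicator of
$$A_j'=\{\omega\in\Omega:\xi_{i,l,j}(\omega)\ne0\text{ for some }i,l\}\ \cup\ \{s\in S^K:s^i\in A_j\text{ for some }i\}.$$
Let $\|Uf\|_1=1$, so that $\|D_Kf\|_1\le1/\delta$.

We first check (D1). By (3.3), $\sum_j1_{A'_j}\le K(4L+6)$ on $S^K$. On $\Omega$, the density $\Xi_x$ involves $d$ of the variables $\xi_{i,l,j}$ and is independent of the others. Hence
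$$\mathbb E\Big(\Xi_x\sum_j1_{A'_j}\Big)\le d+\frac{dN}\Lambda.$$
Since $\|f\|_1\le1/\delta$, we get $\sum_j\|P_jUf\|_1\le M$. By (4.1) and density, (D1) holds.

For (D2), use (4.3) to choose $i$ with $[f]_i\le1/(\delta K)$. Apply $D$ to $f$ in all variables except $x^i$. Regard the result as a cylinder function of $x^i$ with values in the finite-dimensional subspace of $L_1(S^{K-1};E)$ spanned by its range. Apply Proposition 3.1 to this function, taking $R$ in (iv) to be restriction to $\Sigma^{K-1}$. By Fubini's theorem we obtain cylinder functions $f_j$ on $\Sigma^K$ with sum $f$ and
$$\sum_j\|D_Kf_j\|_1\le(1+10\delta)\|D_Kf\|_1,\qquad \|D_Kf_j\|_1\le\frac C{\delta N},\qquad \sum_j\|1_{\{s^i\notin A_j\}}D_Kf_j\|_1\le2.\tag{4.4}$$
Moreover, if $\bar f$ is the average of $f$ over $x^i$, then (iv) gives
$$f_j=1_{B_j}(x^i)\bar f+r_j,\qquad \sum_j\|r_j\|_1\le\frac2\delta[f]_i\le\frac2{\delta^2K}\le\delta.$$

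The product form of $\Xi_x$ now gives
$$\pi f_j=\beta_j\psi+\pi r_j,\qquad \beta_j=\int_{B_j}\prod_l\xi_{i,l,z_l}\,dz,$$
where $\psi:\Omega\to E$ does not depend on $j$. Since $\beta_j\ge0$,
$$\sum_j\|\pi f_j\|_1\le\Big\|\sum_j\beta_j\psi\Big\|_1+\delta\le\|\pi f\|_1+2\delta.$$
Every $z\in B_j$ has $j$ among its first $L+1$ digits, so $\beta_j$ vanishes on $\Omega\setminus A_j'$. Combining these facts with (4.4), we find
$$\sum_j\|Uf_j\|_1\le1+12\delta,\qquad \|Uf_j\|_1\le2\|D_Kf_j\|_1\le\lambda,\qquad \sum_j\|Uf_j-P_jUf_j\|_1\le3\delta.$$
This proves (D2).

For the rest of the proof, let $\mathcal B$ be the set of scalar cylinder functions $f$ with $\|Uf\|_1\le1$. Then $U\mathcal B$ is dense in the unit ball of $F_0$.

**Step 4: every sequence in $U\mathcal B$ has an almost everywhere convergent subsequence.** Consider conditional expectation on the first $n$ digits of each of the $K$ variables. It has finite rank. By (3.1) and (4.3), it moves each $f\in\mathcal B$ by at most $\sum_i[f]_i/w_n\le1/(\delta w_n)$ in $L_1(\Sigma^K)$. Since $w_n\to\infty$, the bounded set $\mathcal B$ is totally bounded in $L_1(\Sigma^K)$.

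The space $Q$ is a countable union of pieces, namely $\Omega$ and the products in which each factor is $\Sigma$ or a single level. On each piece, the $L_1$-norm of $Uf$ is at most a constant, depending on the piece, times $\|f\|_1$. A diagonal argument gives the claim.

**Step 5: for each $f\in\mathcal B$ there is a scalar $c$ with**
$$\|\pi f-c\|_0\le\delta,\qquad |c|\le3.\tag{4.5}$$

Let $\xi_j,\xi_j'$ be independent copies of $\xi$, and let $c_j$ be scalars. The differences $\xi_j-\xi_j'$ are independent and symmetric, so we may multiply them by independent random signs. Average over the signs, and use the concavity and subadditivity of $\min(1,\cdot)$ together with (4.2). This gives
$$\mathbb E\min\Big(1,\Big|\sum_jc_j(\xi_j-\xi_j')\Big|^2\Big)\le\mathbb E\min\Big(1,\sum_j|c_j|^2(\xi_j^2+\xi_j'^2)\Big)\le\frac8\Lambda\sum_j|c_j|.$$

For a fixed group $(i,l)$ we can write $\pi f=\sum_jc_j\xi_{i,l,j}$. The coefficients depend only on the other groups, and $\mathbb E\sum_j|c_j|\le\|f\|_1\le1/\delta$. By the Cauchy–Schwarz inequality, replacing this group by an independent copy changes $\pi f$ by at most $\sqrt{8/(\delta\Lambda)}$ in $\|\cdot\|_0$. Replace the $d$ groups one at a time. By (4.1),
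$$\iint\min\big(1,|\pi f(\omega)-\pi f(\omega')|\big)\,d\omega\,d\omega'\le\delta.$$
Hence some $c=\pi f(\omega')$ satisfies the first inequality in (4.5). Then $|\pi f-c|<1$ with probability at least $1/2$. Since $\|\pi f\|_1\le1$, this forces $|c|\le3$.

**Step 6: change of density.** We have $\pi1=\prod_{i,l}\big(N^{-1}\sum_j\xi_{i,l,j}\big)$. The factors are independent and nonnegative, with mean one and variance at most $2^\Lambda/N$. So $\|\pi1-1\|_1\le\delta$ by (4.1). Also $D_K1=1_{\Sigma^K}$. Therefore
$$\|U1\|_1=1+\delta,\qquad \|U1-1_\Omega\|_1\le2\delta.$$

Functions of maximal support are dense in $F_0$. Indeed, let $(v_n)$ be dense in its unit ball, let $v\in F_0$ and $t>0$, and let $\theta_n$ be independent and uniform on $[0,1]$. By Fubini's theorem, $v+t\sum_n2^{-n}\theta_nv_n$ is almost surely nonzero almost everywhere on $\bigcup_n\{v_n\ne0\}$.

We can thus choose $u\in F_0$ such that
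$$\|u\|_1=1,\qquad \|u-1_\Omega\|_1\le4\delta,$$
and every member of $F_0$ vanishes almost everywhere on $\{u=0\}$.

Since $Q$ is a standard Borel space, the probability measure with density $|u|$ is the image of Haar measure under a Borel map $\varphi:\mathbb T\to Q$. Put
$$Vg=(g/u)\circ\varphi,\qquad F=VF_0.$$
Then $1=Vu\in F$. For every $E$, the same formula maps $F_0(E)$ isometrically onto $F(E)$. This proves (a).

For $f\in\mathcal B$ and $c$ as in (4.5),
$$\|VUf-c\|_0=\int_Q\min(|u|,|Uf-cu|)\le\int_Q\min(1_\Omega,|Uf-c1_\Omega|)+3\|u-1_\Omega\|_1\le13\delta.$$
By density, $\eta\le26\delta=\varepsilon$.

Finally, Step 4 shows that $B_F$ is totally bounded for $\|\cdot\|_0$. Translations preserve $\|\cdot\|_0$ and act continuously on each function. Hence $\eta(h)\to0$ as $h\to0$. ∎

## 5. Proofs of the theorems

Let $F_k$ and $\eta_k$ be given by Proposition 4.1 with $\varepsilon=2^{-k}$, $k\ge1$. Let $G=\mathbb T^{\mathbb N}$ with Haar measure. Define $Y\subset L_1(G)$ as the closed linear span of the functions
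$$t\mapsto g_1(t_1)\cdots g_n(t_n),\qquad n\ge1,\quad g_k\in F_k.$$

Let $\Gamma=\{\gamma_0=0,\gamma_1,\gamma_2,\dots\}$ be the countable dense subgroup of $G$ consisting of the finitely supported sequences with rational entries. Translation is continuous in measure, so every $\Gamma$-invariant measurable function on $G$ is almost everywhere constant.

Fix $c_n>0$, $n\ge0$, with $\sum c_n^2=1$ and $\sum c_n<\infty$. Following [DKP], for $f\in L_1(G;E)$ put
$$Jf(t)=\big(c_nf(t+\gamma_n)\big)_{n\ge0}\in\ell_2(E),\qquad |||f|||=\int_G\|Jf(t)\|\,dt.$$
Then $c_0\|f\|_1\le|||f|||\le(\sum c_n)\|f\|_1$. Define
$$X_E=\big(Y(E),|||\cdot|||\big).$$

### Proof of Theorem B

**Divisibility.** Let $|||\cdot|||_m$ be defined using only the coordinates $0\le n\le m$ of $J$. Then
$$|||f|||_m\le|||f|||\le\Big(1+c_0^{-1}\sum_{n>m}c_n\Big)|||f|||_m.\tag{5.1}$$
Fix $m$. For all large $k$, the $k$-th coordinates of $\gamma_0,\dots,\gamma_m$ vanish. For such $k$, let $E_{k,m}$ be the space defined like $Y(E)$ with the $k$-th factor omitted, equipped with the norm $|||\cdot|||_m$. Fubini's theorem gives an isometric identification
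$$\big(Y(E),|||\cdot|||_m\big)=F_k(E_{k,m}).$$
Indeed, the norms agree on finite sums of elementary tensors, which are dense in both spaces.

The right-hand side is $2^{-k}$-divisible. Choosing first $m$ and then $k$ large, (5.1) shows that $X_E$ is divisible. By Corollary 2.3, it satisfies assertion (1) of Theorem A.

**Complementation and separability.** The constant functions form an isometric copy of $E$ in $X_E$. Integration is a contractive projection onto this copy, since
$$\Big\|\int f\Big\|_E=\Big\|\int Jf\Big\|_{\ell_2(E)}\le|||f|||.$$
Clearly $X_E$ is separable if $E$ is.

**Smoothness.** The set $\{Jf=0\}$ is $\Gamma$-invariant. Hence $Jf\ne0$ almost everywhere whenever $f\ne0$. If $E$ is Gâteaux smooth, then so is $\ell_2(E)$. For $f\neq0$ and any $h\in X_E$, the quotients
$$s^{-1}\big(\|Jf(t)+sJh(t)\|-\|Jf(t)\|\big)$$
therefore converge almost everywhere as the real parameter $s$ tends to $0$. They are dominated in absolute value by $\|Jh(t)\|$. By dominated convergence, $X_E$ is Gâteaux smooth.

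**Strict convexity.** If $E$ is strictly convex, then so is $\ell_2(E)$. Suppose that $f,g\ne0$ and $|||f+g|||=|||f|||+|||g|||$. Then $Jg=\theta Jf$ almost everywhere, where $\theta=\|Jg\|/\|Jf\|>0$. Thus, for almost every $t$,
$$g(t+\gamma)=\theta(t)f(t+\gamma)\quad\text{for all }\gamma\in\Gamma.$$
For almost every $t$, at least one of the values $f(t+\gamma)$ is nonzero. It follows that $\theta$ is $\Gamma$-invariant, and hence constant. So $g$ is a positive multiple of $f$, and $X_E$ is strictly convex. ∎

For Theorem A we need one more fact.

**Lemma 5.1.** *Every bounded uniformly integrable subset $H$ of $Y$ is relatively norm compact.*

*Proof.* We may assume $\|f\|_1\le1$ for $f\in H$. For $g\in F_k$ and $s\in\mathbb T$, scaling gives
$$\|g(\cdot+s)-g\|_0\le(1+\|g\|_1)\,\eta_k(s).$$
Let $f\in Y$ be a finite sum of elementary tensors with $\|f\|_1\le1$. Its sections in the $k$-th variable belong to $F_k$. Translate one variable at a time and integrate over the others. This gives
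$$\|f(\cdot+h)-f\|_0\le2\sum_k\eta_k(h_k)\qquad(h\in G).$$
By density, this holds on the whole unit ball of $Y$.

Since $\eta_k\le2^{-k}$ and each $\eta_k$ tends to $0$ at $0$, the right-hand side tends to $0$ as $h\to0$ in $G$. The differences $f(\cdot+h)-f$, with $f\in H$ and $h\in G$, are uniformly integrable. Therefore
$$\sup_{f\in H}\|f(\cdot+h)-f\|_1\to0\qquad(h\to0).$$
By the Kolmogorov–Riesz–Weil criterion, a bounded subset of $L_1$ of a compact group with this property is relatively compact. ∎

### Proof of Theorem A

Let $X=X_E$, where $E$ is the scalar field. By Theorem B, $X$ satisfies (1) and is strictly convex and Gâteaux smooth. It is nonzero and has the Daugavet property, so it is infinite-dimensional.

**Embedding into $L_1[0,1]$.** Let $\zeta_n$ be independent standard real or complex Gaussian variables on $[0,1]$, rescaled so that $\mathbb E|\zeta_n|=1$. Then
$$f\mapsto\sum_nc_nf(t+\gamma_n)\zeta_n(s)$$
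is a linear isometry of $X$ into $L_1(G\times[0,1])$, which is isometric to $L_1[0,1]$.

**Schur property.** By the Dunford–Pettis theorem, a weakly null sequence in $Y$ is bounded and uniformly integrable. By Lemma 5.1 it is norm null. Thus $Y$ has the Schur property, and so does the isomorphic space $X$.

**MLUR.** Suppose that $|||f|||=1$ and $|||f\pm h_n|||\to1$. As in [DKP], we first show that $(h_n)$ is uniformly integrable. Pointwise,
$$\|Jf+Jh_n\|+\|Jf-Jh_n\|\ge2\max(\|Jf\|,\|Jh_n\|).$$
Integrating gives
$$2\int_G\big(\|Jh_n\|-\|Jf\|\big)_+\le|||f+h_n|||+|||f-h_n|||-2\longrightarrow0.$$
Since $c_0|h_n|\le\|Jh_n\|$, the sequence $(h_n)$ is bounded and uniformly integrable. By Lemma 5.1 it is relatively norm compact. Any cluster point $h$ satisfies $|||f\pm h|||=1$, so $h=0$ by strict convexity. Hence $|||h_n|||\to0$. ∎

## References

[BM] J. Becerra Guerrero and M. Martín, *The Daugavet property of C\*-algebras, JB\*-triples, and of their isometric preduals*, J. Funct. Anal. 224 (2005), 316–337.

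[BR] J. Bourgain and H. P. Rosenthal, *Martingales valued in certain subspaces of $L^1$*, Israel J. Math. 37 (1980), 54–75.

[DKP] S. Dantas, J. K. Kaasik and Y. Perreau, *A strictly convex and smooth Banach space with the Daugavet property*, arXiv:2609.12562 (2026).

[GPR] L. García-Lirola, A. Procházka and A. Rueda Zoca, *A characterisation of the Daugavet property in spaces of Lipschitz functions*, J. Math. Anal. Appl. 464 (2018), 473–492.

[K] V. Kadets, *Some remarks concerning the Daugavet equation*, Quaest. Math. 19 (1996), 225–235.

[KMMP] V. Kadets, M. Martín, J. Merí and R. Payá, *Convexity and smoothness of Banach spaces with numerical index one*, Illinois J. Math. 53 (2009), 163–182.

[KMRW] V. Kadets, M. Martín, A. Rueda Zoca and D. Werner, *Banach spaces with the Daugavet property*, preliminary version (2025), hdl.handle.net/10481/104200.

[KSSW] V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, *Banach spaces with the Daugavet property*, Trans. Amer. Math. Soc. 352 (2000), 855–873.

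[KW] V. Kadets and D. Werner, *A Banach space with the Schur and the Daugavet property*, Proc. Amer. Math. Soc. 132 (2004), 1765–1773.

[MS] V. Maz'ya and T. Shaposhnikova, *On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces*, J. Funct. Anal. 195 (2002), 230–238.

[O] T. Oikhberg, *The Daugavet property of C\*-algebras and non-commutative $L_p$-spaces*, Positivity 6 (2002), 59–73.

[W] D. Werner, *Recent progress on the Daugavet property*, Irish Math. Soc. Bull. 46 (2001), 77–97.
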